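\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Fix}{Fix}
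\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{The Minimal Model Program for horospherical varieties of small complexity in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the Minimal Model Program on a variety with a horospherical action, for instance a torus action, to the Minimal Model Program on its quotient. The reduction holds in every characteristic, and the boundary need not be invariant. In complexity at most two, we deduce finite generation, existence of flips and minimal models, and abundance for log canonical pairs of any dimension. In complexity three and characteristic $p>5$, we deduce the analogue of the theorem of Birkar, Cascini, Hacon and McKernan, again in any dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. The Minimal Model Program (MMP) should transform a projective log canonical pair $(X,\Delta)$ either into a Mori fibration or into a pair whose log canonical divisor is semiample. When $p>0$, this is known for surfaces \cite{Tan14}, and a large part of it is known for threefolds \cite{HX,Bir,BW}. For fourfolds, see \cite{HW}, where special morphisms are treated assuming resolution of singularities.

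Group actions are the classical source of cases of arbitrary dimension. Let $G$ be a connected reductive group. The complexity of a $G$-variety is the codimension of a general orbit of a Borel subgroup. In complexity zero, the MMP is due to M.~Reid for toric varieties \cite{Reid} and to M.~Brion for spherical varieties \cite{Brion}. For horospherical embeddings, B.~Pasquier \cite{Pas} showed that the whole program can be read on the moment polytopes of $A+\epsilon K_X$, where $A$ is ample. Unirational varieties of complexity one were treated in characteristic zero in \cite{BK}. All these varieties have a polyhedral cone of curves and finitely generated divisorial rings. In complexity two both properties can fail, even for rational varieties.

In this paper we consider horospherical varieties of positive complexity $c$. These are the normal projective $G$-varieties with an open subset $G/H\times Y_0$, where $G/H$ is horospherical and $\dim Y_0=c$ (Definition~\ref{def:horo}). Every normal projective variety with a torus action is of this type. We call \emph{adjoint divisor} a $\Qbb$-divisor $K_X+\Delta+A$, where $\Delta$ is effective, $K_X+\Delta$ is $\Qbb$-Cartier and $A$ is semiample, possibly zero. Neither $\Delta$ nor $A$ has to be invariant.

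\begin{teo}\label{th:fg}
Let $X$ be a horospherical variety of complexity $c$, and let $D_i=K_X+\Delta_i+A_i$, $1\leq i\leq s$, be adjoint divisors. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $c\leq 2$ and the pairs $(X,\Delta_i)$ are log canonical;
\item[(b)] $c=3$, $p>5$, the pairs $(X,\Delta_i)$ are klt, and for each $i$ either $\Delta_i+A_i$ or $D_i$ is big.
\end{itemize}
Then the ring
$$R(X;D_1,\dots,D_s):=\bigoplus_{m\in\Zbb_{\geq0}^s}H^0\bigl(X,\lfloor m_1D_1+\dots+m_sD_s\rfloor\bigr)$$
is finitely generated.
\end{teo}

The dimension of $X$ is arbitrary. We assume neither $F$-regularity nor the existence of a log resolution of $(X,\Delta_i)$. From Theorem~\ref{th:fg} we obtain the MMP in the form used in \cite{Pas}: an ample divisor determines all the steps, and each step contracts a face of the cone of curves.

\begin{teo}\label{th:mmp}
Let $X$ be a horospherical variety of complexity $c$, and let $\Delta$ be an effective $\Qbb$-divisor. Suppose that one of the following conditions holds:
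\begin{itemize}
\item[(a)] $c\leq 2$ and $(X,\Delta)$ is log canonical;
\item[(b)] $c=3$, $p>5$, $(X,\Delta)$ is klt, and $\Delta$ is big, or $K_X+\Delta$ is big, or $K_X+\Delta$ is not pseudo-effective.
\end{itemize}
Let $A$ be an ample $\Qbb$-divisor and set $X^\epsilon:=\Proj R(X;A+\epsilon(K_X+\Delta))$. There are $0=\epsilon_0<\dots<\epsilon_{l+1}$ in $\Qbb\cup\{+\infty\}$ such that $X_i:=X^\epsilon$ does not depend on $\epsilon\in\,]\epsilon_i,\epsilon_{i+1}[$, such that $X_0=X$, and such that the following holds.
\begin{enumerate}
\item The map $X\dashrightarrow X_i$ is an equivariant birational contraction. It decreases no log discrepancy, and it increases those of the divisors it contracts.
\item For $1\leq i\leq l$ there are birational morphisms $\phi_i:X_{i-1}\to X^{\epsilon_i}$ and $\phi_i^+:X_i\to X^{\epsilon_i}$. The divisor $-(K_{X_{i-1}}+\Delta_{X_{i-1}})$ is $\phi_i$-ample, and $K_{X_i}+\Delta_{X_i}$ is $\phi_i^+$-ample.
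\item If $K_X+\Delta$ is pseudo-effective, then $\epsilon_{l+1}=+\infty$ and $K_{X_l}+\Delta_{X_l}$ is semiample. Otherwise $\epsilon_{l+1}$ is finite, and there is a contraction $X_l\to X^{\epsilon_{l+1}}$ onto a variety of smaller dimension, over which $-(K_{X_l}+\Delta_{X_l})$ is ample.
\end{enumerate}
\end{teo}

\begin{cor}\label{cor:main}
Let $X$ be a horospherical variety of complexity $c$. Suppose that $c\leq2$ and $(X,\Delta)$ is log canonical, or that $c=3$, $p>5$ and $(X,\Delta)$ is klt.
\begin{enumerate}
\item (Abundance and base point freeness.) Let $A$ be semiample, and also big if $c=3$. If $K_X+\Delta+A$ is nef, it is semiample.
\item (Existence of flips.) Let $\phi:X\to Z$ be a birational morphism onto a normal projective variety, with $-(K_X+\Delta)$ $\phi$-ample. Then the $\cO_Z$-algebra $\bigoplus_{q\geq0}\phi_*\cO_X(\lfloor q(K_X+\Delta)\rfloor)$ is finitely generated.
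\item If $X$ is $\Qbb$-factorial and $-(K_X+\Delta)$ is ample, then $X$ is a Mori dream space.
\end{enumerate}
\end{cor}

The following example shows the mechanism of the proof.

\begin{ex}\label{ex:bundle}
Let $Y$ be smooth and projective, and let $\pi:X=\Pbb(\cO_Y\oplus\cO_Y(L))\to Y$, with tautological class $\zeta$ and the fiberwise action of $\Gm$. Let $A=a\zeta+\pi^*A_0$, where $a>0$ and where $A_0$ and $A_0+aL$ are ample. We have $K_X=-2\zeta+\pi^*(K_Y+L)$. So the normalized weights of the sections of the multiples of $A+\epsilon K_X$ lie in the segment $[\epsilon,a-\epsilon]$, and the sections of weight $u$ are those of
$$\epsilon K_Y+(A_0+uL).$$
The segment shrinks as in \cite{Pas}. At the same time, above each of its points, $Y$ runs its own MMP with scaling of $A_0+uL$.
\end{ex}

We prove that this description is general (Theorem~\ref{th:reduction}). On a single smooth model $Y$ of the quotient, the sections of given degree and weight are those of an adjoint divisor, and this divisor depends piecewise linearly on the degree and the weight.

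Several ingredients come from earlier work. The description of sections by a piecewise linear family of divisors on a quotient goes back to \cite{Tim,AH,PS}. Discrepancies of invariant valuations are computed in characteristic zero in \cite{LS,LT}, and singularities of quotients are studied in \cite{BGLM}. Split projective bundles are used in \cite{BCHM} to turn a multigraded adjoint ring into a singly graded one; our reduction goes in the opposite direction. Deducing the MMP from finite generation is the point of view of \cite{HK,CL}.

\begin{rem}
The interest of these results is in positive characteristic, and they have clear limits. Since $G$ may be trivial, each statement in complexity $c$ contains the same statement in dimension $c$. For general log canonical pairs of complexity three we obtain only a reduction to threefolds (Remark~\ref{rem:general}). We do not prove termination of arbitrary sequences of flips, and we say nothing about actions that are not horospherical.
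\end{rem}

The text has five further sections. Section~\ref{sec:horo} computes an adjoint divisor along the invariant valuations. Section~\ref{sec:poly} contains the convex geometry. Section~\ref{sec:small} puts the known results on surfaces and threefolds in the form we need. Section~\ref{sec:MMP} proves the statements above, and Section~\ref{sec:ex} gives two examples.

\section{Horospherical varieties and invariant valuations}\label{sec:horo}

\subsection{Notations}

Fix a Borel subgroup $B=TU$ of $G$. Let $P\supset B$ be a reduced parabolic subgroup, let $P_u$ be its unipotent radical, and let $P^-$ be the opposite parabolic subgroup. Let $M$ be a lattice of characters of $P^-$, let $N$ be its dual, and let $T_M$ be the torus with character lattice $M$. The horospherical homogeneous space attached to these data is $G/H:=G\times^{P^-}T_M$. Its open $B$-orbit is $P_u\times T_M$.

\begin{defi}\label{def:horo}
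A \emph{horospherical variety of complexity $c$} is a normal projective $G$-variety $X$ with a $G$-stable open subset isomorphic to $G/H\times Y_0$, where $Y_0$ is a variety of dimension $c$ with trivial action.
\end{defi}

Set $\Kbb:=k(Y_0)$. The $B$-eigenvectors of $k(X)$ are the functions $f\chi^u$ with $f\in\Kbb^*$ and $u\in M$, and distinct $u$ give distinct weights. A $B$-stable prime divisor of $X$ is either $G$-stable or a \emph{color}, that is, the closure of a component of $(G/H\setminus(P_u\times T_M))\times Y_0$. We call it \emph{horizontal} if its valuation is trivial on $\Kbb$, and \emph{vertical} otherwise. The colors are horizontal, and there are finitely many horizontal $B$-stable prime divisors.

Choose a non-zero rational $c$-form $\omega_\Kbb$ on $Y_0$, a translation invariant volume form $\omega_0$ on $P_u$, and a basis $\chi_1,\dots,\chi_r$ of the characters of $T_M$. The form
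$$\omega:=\omega_0\wedge\dlog\chi_1\wedge\dots\wedge\dlog\chi_r\wedge\omega_\Kbb$$
is a $B$-eigenvector. We set $K_X:=\dv(\omega)$, and $K_Y:=\dv(\omega_\Kbb)$ on any normal model $Y$ of $\Kbb$.

Log canonical and klt pairs are defined by the log discrepancies of all prime divisors on all normal birational models. A $\Qbb$-divisor is big if it is $\Qbb$-linearly equivalent to the sum of an ample and an effective one. Cones are rational polyhedral, and a piecewise linear map has finitely many such cones of linearity. We omit round-downs in $H^0$.

\begin{lem}\label{lem:veronese}
Let $R$ be a domain graded by the lattice points of a cone. If $R$ is a finitely generated $k$-algebra, so is its part with degrees in a given subcone and sublattice. Conversely, suppose that the degrees of $R$ are covered by finitely many subcones, and that on each of them the part with degrees in some sublattice of finite index is finitely generated. Then $R$ is finitely generated.
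\end{lem}

\begin{proof}
The first claim follows from Gordan's lemma. For the second one, it is enough to treat one cone. Let $R'$ be the part given by a sublattice of index $e$, and let $R''\neq0$ be the part given by a coset. If $x\in R''$ is homogeneous and non-zero, multiplication by $x^{e-1}$ identifies $R''$ with an ideal of $R'$. So $R$ is a finite $R'$-module.
\end{proof}

In particular, finite generation of $R(X;D_1,\dots,D_s)$ is unchanged when each $D_i$ is replaced by a divisor $\Qbb$-linearly equivalent to a positive multiple of $D_i$.

We use two facts of invariant theory, both valid in every characteristic. Let $R$ be a commutative $k$-algebra with a rational action of $G$.
\begin{itemize}
\item[(I1)] $R$ is finitely generated if and only if $R^U$ is finitely generated \cite[Theorem 16.2]{Gro}.
\item[(I2)] If $R$ is a finitely generated domain and $I$ is a $G$-stable prime ideal, then every $B$-eigenvector of $R/I$ has a power that lifts to a $B$-eigenvector of $R$ \cite[Theorem 1.1]{Knop}.
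\end{itemize}
We also use that every line bundle on a normal $G$-variety has a $G$-linearizable power.

\subsection{Invariant valuations}

Let $\cL$ be a $G$-linearized line bundle on the smooth locus of $X$. Let $V\neq0$ be a finite-dimensional $G$-module of sections of $\cL$, and let $\sigma\in V$ be a $B$-eigenvector. Denote by $S=\bigoplus_q S_q$ the graded algebra of sections generated by $V$. By (I1), $S^U$ is generated by finitely many $B$-eigenvectors $s_j\in S_{q_j}$ with $q_j>0$. For a valuation $w$ of $k(X)$ and $x\in S_q$, set $w(x):=w(x/\sigma^q)$. The next lemma is a standard tool of the Luna--Vust theory.

\begin{lem}\label{lem:knop}
Let $w$ be a $G$-invariant valuation. Then $w(gx)=w(x)$ for all $g\in G$ and $x\in S_q$, and
$$\min_{x\in V}w(x)=\min_j\frac{w(s_j)}{q_j}.$$
Moreover, $w$ is determined by its values on the functions $f\chi^u$.
\end{lem}

\begin{proof}
The map $g\mapsto w(g\sigma/\sigma)$ is a homomorphism from $G$ to an abelian group, and it vanishes on $B$. The conjugates of $B$ generate $G$, so it is zero. This gives the first claim.

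Set $o:=\min_Vw$. We have $w\geq qo$ on $S_q$, and $I:=\bigoplus_q\{x\in S_q\mid w(x)>qo\}$ is a $G$-stable prime ideal that does not contain $V$. So $S/I$ has a $B$-eigenvector of degree one. By (I2), there is a $B$-eigenvector $x\in S_q$, for some $q>0$, with $w(x)=qo$. Since $x$ is a polynomial in the $s_j$, one of them satisfies $w(s_j)=q_jo$.

Finally, every rational function is a quotient of two sections of a linearized ample line bundle. For such a section $x$, apply the formula to the $G$-module spanned by $x$. Its left side is then $w(x)$, which proves the last claim.
\end{proof}

Let $\nu$ be either the trivial valuation $0$ of $\Kbb$, or a divisorial valuation of $\Kbb$ with value group $\Zbb$. In the first case set $\kappa(\nu):=0$. In the second case set $\kappa(\nu):=1+\nu(\omega_\Kbb)$.

\begin{lem}\label{lem:val}
Let $v\in N_\Qbb$ with $(\nu,v)\neq(0,0)$.
\begin{enumerate}
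\item There is a unique $G$-invariant valuation $w_{\nu,v}$ such that $w_{\nu,v}(f\chi^u)=\nu(f)+\langle u,v\rangle$.
\item We have $w_{\nu,v}=\frac1\mu\ord_E$ for a prime divisor $E$ over $X$ and some $\mu\in\Qbb_{>0}$, which is an integer if $\nu\neq0$. Moreover $1+\ord_E(\omega)=\mu\kappa(\nu)$.
\item Every $G$-stable prime divisor of $X$ is obtained in this way.
\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:knop}. Suppose that $\nu\neq0$. Choose a smooth affine model $Y'$ of $\Kbb$ with \'etale coordinates $t,y_2,\dots,y_c$, such that $\{t=0\}$ is a prime divisor defining $\nu$. After shrinking $Y'$, the form $\omega_\Kbb$ is a unit times $t^{\kappa(\nu)}\dlog t\wedge dy_2\wedge\dots\wedge dy_c$.

Let $\mu>0$ be such that $(\mu,\mu v)$ is primitive in $\Zbb\oplus N$. Let $Z_0$ be the toric variety under $\Gm\times T_M$ whose fan is the ray through this vector. The first character gives a morphism $Z_0\to\mathbb{A}^1$. Set $Z:=Z_0\times_{\mathbb{A}^1}Y'$, where $Y'$ maps to $\mathbb{A}^1$ by $t$. Then $Z$ is smooth over $Z_0$, and the inverse image $E_Z$ of the toric divisor is a $T_M$-stable prime divisor.

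The $G$-variety $G\times^{P^-}Z$ is birational to $X$. Along its $G$-stable divisor $E:=G\times^{P^-}E_Z$, the function $f\chi^u$ has order $\mu(\nu(f)+\langle u,v\rangle)$. In every characteristic, the form $\dlog t\wedge\dlog\chi_1\wedge\dots\wedge\dlog\chi_r$ has a simple pole along the toric divisor of $Z_0$. Computing on the chart $P_u\times Z$, we get $\ord_E(\omega)=\mu\kappa(\nu)-1$. If $\nu=0$, the same argument applies to $Z=Z_0\times Y'$, where $Z_0$ is the toric variety under $T_M$ given by the ray through $v$.

Now let $E$ be a $G$-stable prime divisor of $X$. The restriction of $\ord_E$ to $\Kbb$ is trivial or a multiple of a divisorial valuation, and $u\mapsto\ord_E(\chi^u)$ is linear. By Lemma~\ref{lem:knop}, these restrictions are not both trivial, and $\ord_E$ is a multiple of some $w_{\nu,v}$.
\end{proof}

Let $w=\frac1\mu\ord_E$ be as above. For a $\Qbb$-Cartier divisor $D$ of $X$, we denote by $w(D)$ the coefficient of $E$ in the pull-back of $D$, divided by $\mu$. For a pair $(X,\Delta)$, we denote by $a_\Delta(w)$ the log discrepancy of $E$, divided by $\mu$. Lemma~\ref{lem:val} gives
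\begin{equation}\label{eq:disc}
w_{\nu,v}(K_X+\Delta)=\kappa(\nu)-a_\Delta(w_{\nu,v}).
\end{equation}
If $E$ is a vertical divisor on $X$ itself and $\Delta$ is effective, then $a_\Delta(w)\leq1/\mu\leq1$.

\subsection{Adjoint divisors}

A boundary $\Delta$ that is not invariant cannot in general be replaced by an invariant one without losing log canonicity. We replace it by the linear system spanned by its translates. Invariant valuations do not see the difference.

\begin{prop}\label{prop:formula}
Let $K_X+\Delta+A$ be an adjoint divisor. There are a $B$-stable divisor $D\sim_\Qbb K_X+\Delta+A$ and a non-empty finite family of triples $(f_j,u_j,d_j)\in\Kbb^*\times M_\Qbb\times\Zbb_{>0}$ such that, for every $w=w_{\nu,v}$,
\begin{equation}\label{eq:formula}
w(D)=\kappa(\nu)-a_\Delta(w)-\min_j\Bigl(\frac{\nu(f_j)}{d_j}+\langle u_j,v\rangle\Bigr).
\end{equation}
If $A$ is ample, we can also require that $\Kbb$ is generated by the products $\prod_jf_j^{n_j}$, where the integers $n_j$ satisfy $\sum_jn_jd_j=0$ and $\sum_jn_jd_ju_j=0$.
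\end{prop}

\begin{proof}
Choose $d>0$ such that $d\Delta$ is integral, $dA$ is Cartier and base point free, and $\cL:=\cO(d\Delta+dA)$ is linearized on the smooth locus of $X$. If $A$ is ample, take $dA$ very ample. Let $s_\Delta$ be the section defining $d\Delta$, and let $V$ be the $G$-module spanned by $s_\Delta H^0(X,dA)$. With the notations of Lemma~\ref{lem:knop}, set
$$D:=K_X+\tfrac1d\dv(\sigma),\qquad d_j:=dq_j,\qquad s_j/\sigma^{q_j}=f_j\chi^{d_ju_j}.$$

Choose $\tau\in H^0(X,dA)$ that does not vanish at the generic point of the center of $w$. Since
$$D=K_X+\Delta+\tfrac1d\dv(\tau)-\tfrac1d\dv(s_\Delta\tau/\sigma),$$
we have $w(D)=w(K_X+\Delta)-\frac1dw(s_\Delta\tau)$. The section $s_\Delta\tau$ minimizes $w$ on $s_\Delta H^0(X,dA)$. By invariance, it also minimizes $w$ on $V$. Now \eqref{eq:formula} follows from \eqref{eq:disc} and Lemma~\ref{lem:knop}.

Suppose that $A$ is ample and let $f\in\Kbb^*$. For some $q$, the $B$-module $\{x\in S_q\mid fx\in S_q\}$ is non-zero, so it contains an eigenvector $x$. Then $x$ and $fx$ are linear combinations of monomials in the $s_j$, all of the same degree and weight. The quotient of two such monomials is a product as in the statement.
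\end{proof}

\section{Families of polytopes}\label{sec:poly}

This section involves only convex geometry. Let $J=J_1\sqcup\dots\sqcup J_s$ be a union of non-empty finite sets, and let $u_j\in M_\Qbb$ for $j\in J$. For $\xi=(m,u)\in\Qbb_{\geq0}^s\times M_\Qbb$, consider the polytope
$$\Lambda(\xi):=\Bigl\{\lambda\in\Qbb_{\geq0}^J\ \Bigm|\ \sum_{j\in J_i}\lambda_j=m_i\text{ for all }i,\ \ \sum_{j\in J}\lambda_ju_j=u\Bigr\}.$$
Let $(e_i)$ be the standard basis of $\Qbb^s$. The polytope $\Lambda(\xi)$ is non-empty exactly when $\xi$ lies in the cone $\cC_0$ generated by the vectors $\xi_j:=(e_i,u_j)$, $j\in J_i$. For $o\in\Qbb^J$, $v\in N_\Qbb$ and $\xi\in\cC_0$, set
$$h^o_m(v):=-\sum_im_i\min_{j\in J_i}\bigl(o_j+\langle u_j,v\rangle\bigr),\qquad n^o(\xi):=-\min_{\lambda\in\Lambda(\xi)}\sum_j\lambda_jo_j.$$

\begin{lem}\label{lem:convex}
\begin{enumerate}
\item There is a finite set $\cV_0\subset N\setminus\{0\}$ with the following property. If $\langle u,v\rangle+h^0_m(v)\geq0$ for all $v\in\cV_0$, then $(m,u)\in\cC_0$. If all these inequalities are strict, some $\lambda\in\Lambda(m,u)$ satisfies $\lambda_j>0$ for all $j\in J_i$ and all $i$ with $m_i>0$.
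\item For each $o$ there is a finite set $\cV(o)\subset N_\Qbb$ such that, for all $\xi=(m,u)\in\cC_0$,
$$n^o(\xi)=\min_{v\in N_\Qbb}\bigl(\langle u,v\rangle+h^o_m(v)\bigr)=\min_{v\in\cV(o)}\bigl(\langle u,v\rangle+h^o_m(v)\bigr).$$
We can take $\cV(0)=\{0\}$.
\item There is a finite subdivision of $\cC_0$, independent of $o$, on whose cones $n^o$ is linear.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $Q_i$ be the convex hull of the $u_j$ with $j\in J_i$. The polytope $\sum_im_iQ_i$ is defined by the inequalities $\langle u,v\rangle+h^0_m(v)\geq0$, $v\in N_\Qbb$. Choose a complete fan of strictly convex cones refining the normal fans of all the $Q_i$, and let $\cV_0$ consist of generators of its rays. Every $h^0_m$ is linear on the cones of this fan, so the inequalities given by $\cV_0$ imply all the others. If they are strict, $u$ is interior to $\sum_im_iQ_i$. It is then a sum of relative interior points of the $m_iQ_i$, which gives $\lambda$.

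2. By linear programming duality, $n^o(\xi)$ is the minimum of $\langle u,v\rangle+\sum_im_it_i$ on the polyhedron
$$\{(t,v)\mid t_i+\langle u_j,v\rangle+o_j\geq0\text{ for all }i\text{ and all }j\in J_i\}.$$
Minimizing first in $t$ gives the first equality. The polyhedron does not depend on $\xi$. Choose a rational point $(t,v)$ in each of its minimal faces, and let $\cV(o)$ be the set of these $v$. For $o=0$, the value $n^0(\xi)=0$ is attained at $v=0$.

3. In the span of $\cC_0$, cut $\cC_0$ by all hyperplanes spanned by vectors $\xi_j$. On the interior of a maximal cone of this subdivision, the set of bases extracted from $(\xi_j)$ in which $\xi$ has non-negative coordinates is constant. These bases give the vertices of $\Lambda(\xi)$, which thus depend linearly on $\xi$. So $n^o$ is there a maximum of linear functions. By item~2, it is also a minimum of finitely many linear functions on $\cC_0$. Hence it is linear on the interior, and by continuity on the whole cone.
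\end{proof}

\section{Adjoint rings in dimension at most three}\label{sec:small}

The next statement follows by standard arguments from the MMP for surfaces and threefolds. We include a proof because we need the multigraded form.

\begin{prop}\label{prop:small}
Let $Y$ be a smooth projective variety. Let $\Theta_1,\dots,\Theta_t$ be $\Qbb$-divisors with coefficients in $[0,1]$, supported on a simple normal crossing divisor. Let $L_1,\dots,L_t$ be semiample $\Qbb$-divisors. Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\dim Y\leq2$;
\item[(b)] $\dim Y=3$, $p>5$, the coefficients of the $\Theta_i$ are less than $1$, and the $L_i$ are big.
\end{itemize}
Then $R(Y;K_Y+\Theta_1+L_1,\dots,K_Y+\Theta_t+L_t)$ is finitely generated.
\end{prop}

We use the following results, for projective $\Qbb$-factorial varieties.
\begin{itemize}
\item[(M1)] Let $(Y,\Delta)$ be a log canonical (resp.\ klt) pair with a log resolution, and let $L$ be a semiample $\Qbb$-divisor. There is an effective $L'\sim_\Qbb L$ such that $(Y,\Delta+L')$ is log canonical (resp.\ klt). This is Bertini's theorem if $p=0$, and the main result of \cite{Tan17} if $p>0$.
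\item[(M2)] For a log canonical surface pair with real boundary, the MMP can be run, also over a base. Every negative extremal ray contains a curve $C$ with $(K_Y+\Delta)\cdot C\geq-6$. If $\Delta$ is rational and $K_Y+\Delta$ is nef, then it is semiample \cite{Fuj,Tan14}.
\item[(M3)] For klt threefold pairs with $p>5$, the same bound on extremal rays holds, and a nef $\Qbb$-divisor $D$ is semiample if $D-(K_Y+\Delta)$ is ample. Moreover, let $\cP$ be a rational polytope of klt boundaries, all containing a fixed effective ample $\Qbb$-divisor. Then finitely many birational contractions provide a $\Qbb$-factorial log minimal model for every $\Delta\in\cP$ with $K_Y+\Delta$ pseudo-effective \cite[Theorems 1.1, 1.2 and 1.4]{BW}.
\end{itemize}

The following lemma is Shokurov's polytope theorem.

\begin{lem}\label{lem:nef}
Let $\cP$ be a rational polytope of log canonical boundaries on a projective $\Qbb$-factorial surface, or of klt boundaries on a projective $\Qbb$-factorial threefold with $p>5$. Then $\{\Delta\in\cP\mid K_Y+\Delta\text{ is nef}\}$ is a rational polytope, possibly empty.
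\end{lem}

\begin{proof}
Let $\Delta^1,\dots,\Delta^t$ be the vertices of $\cP$, and let $d$ be a common Cartier index of the $K_Y+\Delta^i$. It is enough to test nefness on the extremal rays that are negative for some vertex. In each of them choose a curve $C$ of minimal degree. The vectors $((K_Y+\Delta^i)\cdot C)_i$ lie in $\frac1d\Zbb^t$ and have coordinates at least $-6$. By Dickson's lemma, their set has finitely many minimal elements for the product order. The inequalities given by these elements imply all the others.
\end{proof}

\begin{lem}\label{lem:surfaces}
Let $\cP$ be a rational polytope of log canonical boundaries on a projective $\Qbb$-factorial surface $Y$. Finitely many birational morphisms provide a log minimal model for every $\Delta\in\cP$ with $K_Y+\Delta$ pseudo-effective.
\end{lem}

\begin{proof}
We argue by induction on $\dim\cP$. By compactness, it is enough to work near a real boundary $\Delta_0\in\cP$ with $K_Y+\Delta_0$ pseudo-effective. The steps of a $(K_Y+\Delta_0)$-MMP are also negative for all nearby boundaries. After shrinking $\cP$ and replacing $Y$, we may thus suppose that $K_Y+\Delta_0$ is nef. By Lemma~\ref{lem:nef} and (M2), we have $K_Y+\Delta_0\sim_\Rbb g^*A$ for a contraction $g:Y\to Z$ and an ample $\Rbb$-divisor $A$.

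Write any $\Delta\neq\Delta_0$ as $(1-\delta)\Delta_0+\delta\Delta'$, where $\Delta'$ lies in a face of $\cP$ that does not contain $\Delta_0$. Then $\delta$ tends to $0$ as $\Delta$ tends to $\Delta_0$. If $Z$ is a point, then $K_Y+\Delta\equiv\delta(K_Y+\Delta')$, and we conclude by induction.

Suppose that $\dim Z\geq1$ and that $K_Y+\Delta$ is pseudo-effective. Run a $(K_Y+\Delta')$-MMP over $Z$. It is also a $(K_Y+\Delta)$-MMP, so it ends with a surface $Y'$ on which $K_{Y'}+\Delta'$ is nef over $Z$. It contracts only $g$-exceptional curves if $\dim Z=2$, and only components of reducible fibers if $\dim Z=1$. Hence there are finitely many possible $Y'$.

Let $\eta>0$ be a lower bound for the degrees of $A$ on the curves of $Z$. A $(K_{Y'}+\Delta)$-negative extremal ray is $(K_{Y'}+\Delta')$-negative, so it is not contracted over $Z$. By (M2), it contains a curve on which $K_{Y'}+\Delta$ has degree at least $(1-\delta)\eta-6\delta$. This is impossible for small $\delta$, so $Y'$ is then a log minimal model of $(Y,\Delta)$.
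\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
In case (a), we multiply $Y$ by an abelian variety to get $\dim Y=2$. By (M1), we have $\Theta_i+L_i\sim_\Qbb\Delta_i$ with $(Y,\Delta_i)$ log canonical. In case (b), the nef and big divisor $L_i$ is $\Qbb$-linearly equivalent to an ample divisor plus an arbitrarily small multiple of a fixed effective one. So (M1) gives klt boundaries $\Delta_i\sim_\Qbb\Theta_i+L_i$ that all contain the same effective ample $\Qbb$-divisor.

Let $\cP$ be the convex hull of the $\Delta_i$. By Lemma~\ref{lem:surfaces} or (M3), finitely many birational contractions $Y\dashrightarrow Y'$ provide all the log minimal models we need. Fix one of them, with a common resolution $\alpha:W\to Y$, $\beta:W\to Y'$. The condition
$$\alpha^*(K_Y+\Delta)\geq\beta^*(K_{Y'}+\Delta_{Y'})$$
defines a rational polytope in $\cP$. On it, $(Y',\Delta_{Y'})$ is log canonical, and klt in case (b). The difference of the two sides is $\beta$-exceptional, so they have the same sections.

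By Lemma~\ref{lem:nef}, the part $\cP'$ of this polytope where $K_{Y'}+\Delta_{Y'}$ is nef is a rational polytope. At its vertices this divisor is semiample: use (M2) in case (a), and (M3) together with the bigness of $\Delta_{Y'}$ in case (b). The ring of finitely many semiample divisors is finitely generated. The polytopes $\cP'$ cover all $\Delta\in\cP$ with $K_Y+\Delta$ pseudo-effective, so Lemma~\ref{lem:veronese} concludes.
\end{proof}

\section{MMP via a family of adjoint divisors on the quotient}\label{sec:MMP}

Let $X$ be a horospherical variety of complexity $c\leq3$.

\subsection{The family of divisors}

Let $K_X+\Delta_i+A_i$, $1\leq i\leq s$, be adjoint divisors. For the moment we make no assumption on the singularities of the pairs $(X,\Delta_i)$. Proposition~\ref{prop:formula} gives $B$-stable representatives $D_i$ and triples $(f_j,u_j,d_j)_{j\in J_i}$. We apply Section~\ref{sec:poly} to the vectors $u_j$. For $m\in\Qbb_{\geq0}^s$, set
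$$|m|:=\sum_im_i,\qquad D(m):=\sum_im_iD_i,\qquad a_m(w):=\sum_im_ia_{\Delta_i}(w).$$
Set also $o(\nu):=(\nu(f_j)/d_j)_{j\in J}$. Then \eqref{eq:formula} becomes
\begin{equation}\label{eq:main}
w_{\nu,v}(D(m))=|m|\kappa(\nu)-a_m(w_{\nu,v})+h^{o(\nu)}_m(v).
\end{equation}

\begin{teo}\label{th:reduction}
There are a smooth projective model $Y$ of $\Kbb$, a reduced simple normal crossing divisor $\Sigma$ on $Y$, and a finite set $\cW$ of valuations $w_{\nu,v}$ with the following property. Set
$$\cM:=\{m\in\Qbb_{\geq0}^s\mid a_m(w)\geq0\text{ for all }w\in\cW\}.$$
There are a cone $\cC\subset\cC_0\cap(\cM\times M_\Qbb)$ and piecewise linear maps $\Theta$ and $L$ from $\cC$ to the $\Qbb$-divisors of $Y$ such that:
\begin{enumerate}
\item For $\xi=(m,u)\in\cC$, we have $0\leq\Theta(\xi)\leq|m|\Sigma$, and $L(\xi)$ is semiample.
\item If moreover $a_m(w)>0$ for all $w\in\cW$, and $A_i$ is ample for some $i$ with $m_i>0$, then the coefficients of $\Theta(\xi)$ are less than $|m|$ and $L(\xi)$ is big.
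\item Let $m\in\cM$ with $D(m)$ Cartier, let $u\in M$ and let $f\in\Kbb^*$. Then $f\chi^u\in H^0(X,D(m))$ if and only if $\xi=(m,u)$ lies in $\cC$ and
$$f\in H^0\bigl(Y,\,|m|K_Y+\Theta(\xi)+L(\xi)\bigr).$$
\end{enumerate}
\end{teo}

\begin{proof}
We identify a prime divisor $F$ on a model of $\Kbb$ with its valuation, and we write $D_F$ for the coefficient of $F$ in a divisor $D$. On any smooth projective model $Y$, define
$$L(\xi):=\sum_Fn^{o(F)}(\xi)\,F\qquad\text{for }\xi\in\cC_0.$$
Thus $-L(\xi)$ is the coefficientwise minimum of the principal $\Qbb$-divisors $\sum_j\frac{\lambda_j}{d_j}\dv(f_j)$ with $\lambda\in\Lambda(\xi)$.

\medskip
\emph{Step 1: choice of $Y$.} Let $\xi$ generate a ray of the subdivision of Lemma~\ref{lem:convex}(3). Scale it so that $g_\lambda:=\prod_jf_j^{\lambda_j/d_j}$ has integral exponents for every vertex $\lambda$ of $\Lambda(\xi)$. Then $-L(\xi)$ is the minimum of the divisors $\dv(g_\lambda)$. So $L(\xi)$ is base point free as soon as the $g_\lambda$ define a morphism from $Y$ to a projective space.

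Given a model of $\Kbb$, all but finitely many vertical divisors of $X$ lie over prime divisors of this model. By resolution of singularities in dimension at most three \cite{CP,Cut}, we can therefore choose $Y$ such that
\begin{itemize}
\item the finitely many rational maps above are morphisms;
\item every vertical $G$-stable prime divisor of $X$ is given by some $w_{F,v}$, with $F$ a prime divisor of $Y$.
\end{itemize}
The map $L$ is linear on the cones of the subdivision, so $L(\xi)$ is semiample for every $\xi\in\cC_0$.

Choose a reduced divisor $\Sigma$ such that every prime divisor $F\not\subset\Sigma$ has the following properties: $(K_Y)_F=0$ and $o(F)=0$; exactly one $G$-stable prime divisor of $X$ lies over $F$; this divisor is given by $w_{F,0}$, and it is not a component of any $D_i$. We replace $Y$ by an embedded resolution of $\Sigma$, and $\Sigma$ by its inverse image. This preserves all the previous properties and makes $\Sigma$ a simple normal crossing divisor.

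\medskip
\emph{Step 2: definition of $\cW$ and $\cC$.} For a prime divisor $F$ of $Y$, let $\cV_F$ be the union of $\cV(o(F))$ and of the set of $v$ such that $w_{F,v}$ gives a divisor on $X$. This set is finite, and it equals $\{0\}$ if $F\not\subset\Sigma$. Set
$$\cW:=\{w_{0,v}\mid v\in\cV_0\}\cup\{w_{F,v}\mid F\subset\Sigma,\ v\in\cV_F\}.$$
Let $\cC$ be the cone of all $(m,u)\in\cM\times M_\Qbb$ such that
\begin{align*}
\ord_E(\chi^u)+D(m)_E&\geq0&&\text{for every horizontal $B$-stable prime divisor $E$ of $X$},\\
\langle u,v\rangle+w_{0,v}(D(m))&\geq0&&\text{for every }v\in\cV_0.
\end{align*}
Here $u\mapsto\ord_E(\chi^u)$ is extended linearly. By \eqref{eq:main}, the second family of inequalities reads
\begin{equation}\label{eq:hor}
\langle u,v\rangle+h^0_m(v)\geq a_m(w_{0,v}).
\end{equation}
The right side is non-negative, so $\cC\subset\cC_0$ by Lemma~\ref{lem:convex}(1).

\medskip
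\emph{Step 3: definition of $\Theta$.} For $\xi=(m,u)\in\cC$ and $v\in N_\Qbb$, set
$$\theta_{F,v}(\xi):=\langle u,v\rangle+w_{F,v}(D(m))-|m|(K_Y)_F-L(\xi)_F.$$
Since $\kappa(F)=1+(K_Y)_F$, formula \eqref{eq:main} gives
\begin{equation}\label{eq:theta}
\theta_{F,v}(\xi)=|m|-a_m(w_{F,v})+\Bigl(\langle u,v\rangle+h^{o(F)}_m(v)-n^{o(F)}(\xi)\Bigr).
\end{equation}
By Lemma~\ref{lem:convex}(2), the term in parentheses is non-negative, and it vanishes for some $v\in\cV_F$. Define
$$\Theta(\xi)_F:=\max\Bigl(0,\ \min_{v\in\cV_F}\theta_{F,v}(\xi)\Bigr).$$
If $F\not\subset\Sigma$, every term in the definition of $\theta_{F,0}(\xi)$ is zero. So $\Theta$ is supported on $\Sigma$, and it is piecewise linear. If $F\subset\Sigma$, then \eqref{eq:theta} gives $\min_{v\in\cV_F}\theta_{F,v}(\xi)\leq|m|-a_m(w)$ for some $w\in\cW$. This proves item~1 and the claim on $\Theta$ in item~2.

\medskip
\emph{Step 4: bigness.} Under the hypotheses of item~2, the left side of \eqref{eq:hor} is positive for all $v\in\cV_0$. So some $\lambda\in\Lambda(\xi)$ satisfies $\lambda_j>0$ for all $j\in J_i$. Let $g=\prod_{j\in J_i}f_j^{n_j}$ be one of the generators of $\Kbb$ given by Proposition~\ref{prop:formula}. For small rational $\delta>0$, the vector $\lambda+\delta(n_jd_j)_{j\in J_i}$ still lies in $\Lambda(\xi)$. Hence a power of $g$ is a quotient of two sections of a multiple of $L(\xi)$. The quotients of such sections thus generate a field of transcendence degree $c$, and $L(\xi)$ is big.

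\medskip
\emph{Step 5: sections.} Let $m$, $u$ and $f$ be as in item~3. When $\xi\in\cC$, we have
\begin{equation}\label{eq:sections}
w_{F,v}(f\chi^u)+w_{F,v}(D(m))=\bigl(\dv(f)+|m|K_Y+L(\xi)\bigr)_F+\theta_{F,v}(\xi).
\end{equation}

Suppose that $\dv(f\chi^u)+D(m)$ is effective. Every valuation is non-negative on this Cartier divisor. The valuations that are trivial on $\Kbb$ give $\xi\in\cC$. Then \eqref{eq:sections} is non-negative for all $F$ and $v$. Since $\Theta(\xi)_F\geq\theta_{F,v}(\xi)$ for some $v$, the divisor $\dv(f)+|m|K_Y+\Theta(\xi)+L(\xi)$ is effective.

Conversely, suppose that $\xi\in\cC$ and that this last divisor is effective. The divisor $\dv(f\chi^u)+D(m)$ is $B$-stable. Its horizontal coefficients are non-negative by definition of $\cC$. Consider a vertical divisor of $X$, given by $w_{F,v}$ with $v\in\cV_F$. The $\Delta_i$ are effective, so $a_m(w_{F,v})\leq|m|$, and \eqref{eq:theta} gives $\theta_{F,v}(\xi)\geq0$. It follows that $\theta_{F,v}(\xi)\geq\Theta(\xi)_F$, so \eqref{eq:sections} is non-negative. Hence $f\chi^u\in H^0(X,D(m))$.
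\end{proof}

\subsection{Finite generation}

\begin{proof}[Proof of Theorem~\ref{th:fg}]
In case (a), we apply Theorem~\ref{th:reduction} to the given divisors. Then $\cM=\Qbb_{\geq0}^s$, and we set $\cM':=\cM$.

In case (b), we first add $s$ auxiliary adjoint divisors. If $\Delta_i+A_i\sim_\Qbb E+A'$ with $E$ effective and $A'$ ample, set $D_{s+i}:=K_X+E+A'$, so that $D_{s+i}\sim_\Qbb D_i$. Otherwise $D_i\sim_\Qbb E+A'$ with $E$ effective and $A'$ ample, and we set $D_{s+i}:=K_X+(\Delta_i+E)+(A_i+A')$, so that $D_{s+i}\sim_\Qbb2D_i$. Apply Theorem~\ref{th:reduction} to these $2s$ divisors. Let $\cM'$ be the cone generated by the vectors $(1-\delta)e_i+\delta e_{s+i}$, $1\leq i\leq s$. The set $\cW$ is finite and the given pairs are klt. So for small rational $\delta>0$, every non-zero $m\in\cM'$ satisfies the hypotheses of item~2.

In both cases, choose $d>0$ such that the divisors $dD_i$ are Cartier and linearized. By Lemma~\ref{lem:veronese}, it is enough to prove finite generation of the $G$-algebra
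$$R:=\bigoplus_{m\in\cM',\ m/d\text{ integral}}H^0(X,D(m)).$$
The divisors $D_i$ are $B$-stable, so $R^U$ is spanned by the sections of the form $f\chi^u$. Let $\cC'$ be the part of $\cC$ lying over $\cM'$. By item~3 of Theorem~\ref{th:reduction},
$$R^U=\bigoplus_{\substack{\xi=(m,u)\in\cC'\\ m/d\text{ integral},\ u\in M}}H^0\bigl(Y,|m|K_Y+\Theta(\xi)+L(\xi)\bigr)\,\chi^u.$$
Subdivide $\cC'$ into simplicial cones on which $\Theta$ and $L$ are linear. A non-zero point of $\cC_0$ has $m\neq0$, so each of these cones has generators $\eta_1,\dots,\eta_t$ with $|m|=1$. Up to passing to sublattices of finite index, the corresponding part of $R^U$ is
$$R\bigl(Y;K_Y+\Theta(\eta_1)+L(\eta_1),\dots,K_Y+\Theta(\eta_t)+L(\eta_t)\bigr).$$
This ring is finitely generated by Proposition~\ref{prop:small}. So $R^U$ is finitely generated by Lemma~\ref{lem:veronese}, and $R$ is finitely generated by (I1).
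\end{proof}

\begin{rem}\label{rem:general}
The bound on $c$ was used only for resolution of singularities in dimension $c$ and in Proposition~\ref{prop:small}. Whenever resolution and the conclusion of that proposition hold in dimension $c$, in the log canonical form or in the klt and big form, the same proof gives the corresponding form of Theorem~\ref{th:fg} in complexity $c$. In particular, finite generation of log canonical adjoint rings in complexity three is equivalent to the same statement for threefolds.
\end{rem}

\subsection{Construction of the models and of the contractions}

We recall a consequence of finite generation, valid in every characteristic \cite[Proposition 4.7]{ELMNP}. Let $(D^t)$ be a closed segment of $\Qbb$-Cartier divisors whose endpoints have a finitely generated ring. The rational $t$ such that a multiple of $D^t$ has a non-zero section form a closed segment. There are a finite rational subdivision of this segment and a birational morphism $\pi:W\to X$, with $W$ normal and projective, such that
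$$\pi^*D^t=\Mob^t+\Fix^t.$$
Here $\Fix^t$ is the asymptotic fixed part, $\Mob^t$ is semiample, and both are affine in $t$ on each closed piece of the subdivision. The coefficients of $\Fix^t$ are convex functions of $t$. All this remains true on any higher model $W$.

\begin{proof}[Proof of Theorem~\ref{th:mmp}]
Set $D^\epsilon:=A+\epsilon(K_X+\Delta)$, and choose $\delta>0$ with $D^\delta$ ample. If $K_X+\Delta$ is pseudo-effective, apply Theorem~\ref{th:fg} to $\frac1\delta D^\delta$ and $K_X+\Delta$. Otherwise apply it to $\frac1\delta D^\delta$ and $\frac1\gamma D^\gamma$, where $\gamma$ is so large that $D^\gamma$ is not pseudo-effective. Adding the ample segment $[0,\delta]$, we get numbers $0=\epsilon_0<\dots<\epsilon_{l+1}$ and decompositions $\pi^*D^\epsilon=\Mob^\epsilon+\Fix^\epsilon$ that are affine on each $[\epsilon_i,\epsilon_{i+1}]$.

The divisor $D^\epsilon$ is big exactly when $\epsilon<\epsilon_{l+1}$. So $\epsilon_{l+1}=+\infty$ if and only if $K_X+\Delta$ is pseudo-effective. In that case the last piece includes the endpoint $K_X+\Delta$, after rescaling.

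For $\epsilon\in\,]\epsilon_i,\epsilon_{i+1}[$, the contraction $\psi_i:W\to X^\epsilon$ defined by $\Mob^\epsilon$ contracts exactly the curves that are contracted at both endpoints. Hence $X_i=X^\epsilon$ does not depend on $\epsilon$, and it maps onto the models of both endpoints. The group $G$ acts on all these models, since a multiple of $D^\epsilon$ is linearizable.

Let $\epsilon<\epsilon_{l+1}$. Let $E$ be a $\pi$-exceptional prime divisor or a component of $\Fix^\epsilon$. For all sufficiently divisible $q$ we have $H^0(W,q\Mob^\epsilon+E)=H^0(W,q\Mob^\epsilon)$. As $\Mob^\epsilon$ is the pull-back of an ample divisor by a birational morphism, $E$ is exceptional over $X^\epsilon$. Thus $X\dashrightarrow X^\epsilon$ is a birational contraction. Moreover
$$\Mob^\epsilon=\psi_i^*\bigl(A_{X_i}+\epsilon(K_{X_i}+\Delta_{X_i})\bigr)$$
on $]\epsilon_i,\epsilon_{i+1}[$. In particular $A_{X_i}$ and $K_{X_i}+\Delta_{X_i}$ are $\Qbb$-Cartier, and the formula extends to the endpoints.

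The divisor $A_{X_i}+\epsilon(K_{X_i}+\Delta_{X_i})$ is ample for $\epsilon_i<\epsilon<\epsilon_{i+1}$. At a finite endpoint, it is a pull-back from $X^\epsilon$. Taking differences, we see that $K_{X_i}+\Delta_{X_i}$ is ample over $X^{\epsilon_i}$ and that its opposite is ample over $X^{\epsilon_{i+1}}$. If $\epsilon_{l+1}$ is finite, then $D^{\epsilon_{l+1}}$ is not big, so $\dim X^{\epsilon_{l+1}}<\dim X$. If it is infinite, then $\psi_l^*(K_{X_l}+\Delta_{X_l})$ is the mobile part of $\pi^*(K_X+\Delta)$, which is semiample. This proves items 2 and 3.

Finally, let $E$ be any prime divisor over $X$. We may suppose that it lies on $W$. Its coefficient in $\Fix^\epsilon$ is a convex function of $\epsilon$ that vanishes near $0$, so all its slopes are non-negative. Its slope on $]\epsilon_i,\epsilon_{i+1}[$ is the coefficient of $E$ in
$$\pi^*(K_X+\Delta)-\psi_i^*(K_{X_i}+\Delta_{X_i}),$$
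that is, the increase of the log discrepancy of $E$ from $X$ to $X_i$. Suppose that $E$ lies on $X$ and that this slope is zero. Then $E$ is not in the stable base locus of $D^{\epsilon'}$ for any $\epsilon'<\epsilon_{i+1}$. For $\epsilon_i<\epsilon<\epsilon'$, the divisor $D^\epsilon$ is a positive combination of $A$ and $D^{\epsilon'}$, so $E$ is not contracted on $X_i$. This proves item~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
1. Set $D:=K_X+\Delta+A$ and let $A'$ be ample. The ring $R(X;D,D+A')$ is finitely generated by Theorem~\ref{th:fg}. For $t>0$, the divisor $D^t:=D+tA'$ is ample, so $\Fix^t=0$. Therefore a multiple of $D$ has sections and $\Fix^0=0$. Hence $D$ is semiample.

2. Choose a very ample divisor $A_Z$ on $Z$ such that $\phi^*A_Z-(K_X+\Delta)$ is ample. Both $D_1:=\frac12(K_X+\Delta)+\phi^*A_Z$ and $D_2:=\phi^*A_Z$ are sums of $K_X+\Delta$ and an ample divisor. So $R:=R(X;D_1,D_2)$ is finitely generated. Let $z$ be a non-zero section of $A_Z$. The algebra of sections of $\bigoplus_q\phi_*\cO_X(\lfloor qD_1\rfloor)$ on the affine set $\{z\neq0\}$ is the part of $R[z^{-1}]$ whose second degree is zero. It is finitely generated, and we conclude by taking even $q$.

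3. Let $D$ be any divisor. For small $t>0$, the divisor $tD-(K_X+\Delta)$ is ample, so $tD$ is the sum of $K_X+\Delta$ and an ample divisor. Hence every ring $R(X;D_1,\dots,D_s)$ is finitely generated. By item~1, a numerically trivial divisor is semiample, hence torsion. So $\operatorname{Pic}(X)_\Qbb=N^1(X)_\Qbb$, and the Cox ring of $X$ is finitely generated.
\end{proof}

\section{Examples}\label{sec:ex}

In the first example, a single divisorial contraction of the quotient produces both a flip and a divisorial contraction.

\begin{ex}
Let $\beta:Y\to Y'$ be the blow-up of a point of an abelian threefold, with exceptional divisor $E$. In Example~\ref{ex:bundle}, take $L=-E$, $a=5$ and $A_0=\beta^*A'-E$, with $A'$ sufficiently ample. Then $X$ is a fourfold of complexity three. Above $u\in[\epsilon,5-\epsilon]$, the divisor on $Y$ is
$$\beta^*A'-(1+u-2\epsilon)E.$$
So $E$ is contracted above the weights $u\leq2\epsilon-1$.
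\begin{itemize}
\item For $\epsilon<1$ there is no such weight, and $X^\epsilon=X$.
\item At $\epsilon=1$ the first such weight appears, at the lower end of the segment. A plane with normal bundle $\cO(-1)^{\oplus2}$ is flipped.
\item At $\epsilon=2$ these weights fill the segment. The strict transform of $\pi^{-1}(E)$ is contracted, and $X^\epsilon=Y'\times\Pbb^1$ for $2\leq\epsilon<\frac52$.
\item At $\epsilon=\frac52$ the segment is a point, and the program ends with the Mori fibration $Y'\times\Pbb^1\to Y'$.
\end{itemize}
\end{ex}

The second example shows that the results cover singularities that are not $F$-pure.

\begin{ex}
Let $p=7$, and let $X\subset\Pbb^5$ be the cone defined by $g=x_0^4+\dots+x_4^4$. It is a Fano fourfold with a $\Gm$-action of complexity three. The blow-up of the vertex is a log resolution whose exceptional divisor has log discrepancy $1$, so $X$ is klt. Every monomial of $g^6$ is divisible by some $x_i^8$, so $X$ is not $F$-pure by Fedder's criterion. Our results apply to $X$ and to the klt pairs on all its equivariant projective birational models.
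\end{ex}

\begin{thebibliography}{ELMNP06}

\bibitem[AH06]{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[Bir16]{Bir} C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 169--212.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BW17]{BW} C.~Birkar and J.~Waldron, \emph{Existence of Mori fibre spaces for 3-folds in char $p$}, Adv. Math. \textbf{313} (2017), 62--101.

\bibitem[BGLM24]{BGLM} L.~Braun, D.~Greb, K.~Langlois and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. \textbf{237} (2024).

\bibitem[Bri93]{Brion} M.~Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. \textbf{72} (1993), 369--404.

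\bibitem[BK94]{BK} M.~Brion and F.~Knop, \emph{Contractions and flips for varieties with group action of small complexity}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 641--655.

\bibitem[CL13]{CL} A.~Corti and V.~Lazi\'c, \emph{New outlook on the Minimal Model Program, II}, Math. Ann. \textbf{356} (2013), 617--633.

\bibitem[CP08]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic, I and II}, J. Algebra \textbf{320} (2008), 1051--1082, and \textbf{321} (2009), 1836--1976.

\bibitem[Cut09]{Cut} S.~D.~Cutkosky, \emph{Resolution of singularities for 3-folds in positive characteristic}, Amer. J. Math. \textbf{131} (2009), 59--127.

\bibitem[ELMNP06]{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[Fuj12]{Fuj} O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

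\bibitem[Gro97]{Gro} F.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math., vol. 1673, Springer, 1997.

\bibitem[HW23]{HW} C.~Hacon and J.~Witaszek, \emph{On the relative minimal model program for fourfolds in positive and mixed characteristic}, Forum Math. Pi \textbf{11} (2023).

\bibitem[HX15]{HX} C.~Hacon and C.~Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015), 711--744.

\bibitem[HK00]{HK} Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Kno91]{Knop} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[LT16]{LT} K.~Langlois and R.~Terpereau, \emph{On the geometry of normal horospherical $G$-varieties of complexity one}, J. Lie Theory \textbf{26} (2016), 49--78.

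\bibitem[LS13]{LS} A.~Liendo and H.~S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. \textbf{65} (2013), 105--130.

\bibitem[Pas15]{Pas} B.~Pasquier, \emph{An approach of the Minimal Model Program for horospherical varieties via moment polytopes}, J. Reine Angew. Math. \textbf{708} (2015), 173--212.

\bibitem[PS11]{PS} L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. \textbf{182} (2011), 481--504.

\bibitem[Rei83]{Reid} M.~Reid, \emph{Decomposition of toric morphisms}, Arithmetic and geometry, Vol.~II, Progr. Math., vol.~36, Birkh\"auser, 1983, 395--418.

\bibitem[Tan14]{Tan14} H.~Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014), 1--70.

\bibitem[Tan17]{Tan17} H.~Tanaka, \emph{Semiample perturbations for log canonical varieties over an $F$-finite field containing an infinite perfect field}, Internat. J. Math. \textbf{28} (2017).

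\bibitem[Tim00]{Tim} D.~Timashev, \emph{Cartier divisors and geometry of normal $G$-varieties}, Transform. Groups \textbf{5} (2000), 181--204.

\end{thebibliography}

\end{document}
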